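\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{theorem*}[1]{\smallskip\noindent{\bf #1.}\it}{\medskip}

\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bC{{\mathbb C}}
\newcommand\re{{\mathrm e}}
\newcommand\bP{{\mathbf P}}
\newcommand\bE{{\mathbf E}}
\newcommand\cN{{\mathcal N}}
\newcommand\cK{{\mathcal K}}
\newcommand\cB{{\mathcal B}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[Irreducible Fourier transforms]{Irreducible Fourier transforms and the
smoothness threshold in the Ehrenpreis factorization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

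\subjclass[2020]{Primary 30D15, Secondary 42A38, 42A85, 60G17}
\keywords{Entire functions, zeros, Fourier--Stieltjes transform, convolution,
factorization}

\begin{abstract}
We find the exact smoothness at which the zeros of the Fourier transform of a
typical function on an interval can be divided between two Fourier--Stieltjes
transforms. If $\int_0^1\omega(t)t^{-3/2}dt<\infty$, then a random perturbation
of any function with modulus of continuity~$\omega$ is almost surely a
convolution of two compactly supported $L_2$-functions. If the integral
diverges, then almost surely it has no nontrivial factorization even into
compactly supported measures. In particular, a Brownian path is irreducible, and
Rudin's factorization theorem fails for compactly supported functions on the line.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the zeros of the entire functions
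\[
   \hat\mu(z)=\int \re^{izt}\,d\mu(t),
\]
where $\mu$ is a compactly supported complex measure on~$\bR$; an integrable
function $f$ is identified with $f(t)\,dt$. We ask when the zero sequence of
such a transform is the union of two nonempty sequences of the same kind.
The zeros determine $\mu$ up to a translation and a constant factor, so this is
a question about convolution. We call $\mu$ \emph{irreducible} if it is not a
point mass and, whenever $\mu=\mu_1*\mu_2$ with compactly supported complex
measures $\mu_1,\mu_2$, one of the factors is a point mass.

For perturbations of the sine the answer follows from a complete description of
the zeros. Refining a result of Levin and Ostrovski\u\i~\cite{LO}, Hryniv and
Mykytyuk~\cite{HM} proved the following.

\begin{theorem*}{Theorem~A}
The zero sequences of the functions $\sin z+\hat f(z)$, $f\in L_1(-1,1)$, are
exactly the sequences $(\pi n+\zeta_n)_{n\in\bZ}$ in which the $\zeta_n$ are the
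Fourier coefficients of an integrable function.
\end{theorem*}

After an affine change of variable, the zeros with even indices and those with
odd indices are again of this form. Hence all these transforms factor.

Without the leading term $\sin z$ the question is a classical one.
Rudin~\cite{Ru} showed that every function in $L_1(\bR)$ is a convolution of two
others, and Cohen~\cite{Co} extended this to Banach algebras with a bounded
approximate identity. These theorems do not keep the supports compact.
Ehrenpreis~\cite{Eh} asked whether every smooth compactly supported function
on~$\bR^d$ is a convolution of two such functions. The answer is negative for
$d\ge3$ (Rubel, Squires and Taylor~\cite{RST}) and for $d=2$ (Dixmier and
Malliavin~\cite{DM}), the obstruction being an irreducible zero variety. On the
line the zeros are isolated and this obstruction disappears. After partial
results in~\cite{Di,Y2}, Yulmukhametov~\cite{Y3} settled this case, and also
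treated some other function classes.

\begin{theorem*}{Theorem~B}
Every function in $C_c^\infty(\bR)$ is a convolution of two functions in
$C_c^\infty(\bR)$.
\end{theorem*}

It remains to understand how much smoothness factorization requires, and whether
it requires any at all. To our knowledge, no irreducible integrable function on
the line has been known. We show that most integrable functions are irreducible,
and we locate exactly the smoothness at which typical functions start to factor.

Let $\omega>0$ be a function on $(0,2]$ such that, for some $\beta>0$,
$t^{-\beta}\omega(t)$ is nondecreasing and $t^{\beta-1}\omega(t)$ is
nonincreasing. Denote by $C^\omega$ the Banach space of functions on $\bR$ that
vanish outside $[-1,1]$ and have modulus of continuity $\mathrm O(\omega)$.
Denote by $\Lambda_\omega\supset C^\omega$ the space of $f\in L_2(\bR)$ that
vanish outside $[-1,1]$ and satisfy
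$\|f(\cdot+s)-f\|_{L_2}=\mathrm O(\omega(s))$. The decisive quantity is
\[
   \cB(\omega):=\int_0^1\frac{\omega(t)}{t^{3/2}}\,dt,
\]
familiar from Bernstein's theorem on absolutely convergent Fourier
series~\cite[Ch.~VI]{Zy}.

To give a meaning to the word ``typical'', put $\Delta(t):=\max\{1-|t|,0\}$ and
$t_{jk}:=-1+(2k+1)2^{-j}$, and consider the random Faber--Schauder series
\[
   W(t):=\sum_{j\ge0}W_j(t),\qquad
   W_j(t):=\omega(2^{-j})\sum_{k=0}^{2^j-1}\xi_{jk}\,
   \Delta\bigl(2^j(t-t_{jk})\bigr).
\]
The $\xi_{jk}$ are independent, and are either all uniformly distributed on
$[-1,1]$ or all standard Gaussian. In the uniform case $W$ always lies in a fixed
ball of $C^\omega$, since
$\sum_j\omega(2^{-j})\min\{1,2^js\}=\mathrm O(\omega(s))$. In the Gaussian case
with $\omega(t)=\sqrt t$, the function $W/\sqrt2$ is the Brownian bridge on
$[-1,1]$.

\begin{theorem}\label{thm:irr}
Assume that $\cB(\omega)=\infty$ and $f_0\in\Lambda_\omega$. Then $f_0+W$ is
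almost surely irreducible.
\end{theorem}

Here are the main consequences.

\begin{theorem}\label{thm:cor}
\begin{itemize}
\item[(a)] A Brownian path on a compact interval, extended by zero, is almost
surely irreducible.
\item[(b)] The irreducible functions contain a dense $G_\delta$ subset of
$L_p(-1,1)$, $1\le p<\infty$, and of every $C^\omega$ with $\cB(\omega)=\infty$.
In particular, there is a compactly supported function, H\"older continuous with
exponent $1/2$, that is not a convolution of two compactly supported integrable
functions.
\item[(c)] For every integer $k\ge0$ there is a compactly supported
$f\in C^{k+1/2}(\bR)$ that is not of the form $g*h$ with compactly supported
$g\in W_1^m(\bR)$ and $h\in W_1^{k-m}(\bR)$, for any $m=0,\dots,k$.
\end{itemize}
\end{theorem}

By (c), every version of Theorem~B for finite smoothness must lose half a
derivative. The next theorem shows that the condition in Theorem~\ref{thm:irr}
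cannot be weakened at all.

\begin{theorem}\label{thm:fac}
Assume that $\cB(\omega)<\infty$ and $f_0\in\Lambda_\omega$. Then almost surely,
for every $\tau>0$, one has $f_0+W=g*h$ with compactly supported
$g,h\in L_2(\bR)$ and $\supp g\subset[-\tau,\tau]$.
\end{theorem}

Thus a typical function either factors in $L_2$ or does not factor even in
measures. For $\omega(t)=t^\alpha$ it factors exactly when $\alpha>1/2$, and for
$\omega(t)\asymp t^{1/2}|\log t|^{-\gamma}$ near the origin exactly when
$\gamma>1$. This is a multiplicative counterpart of the classical alternative for
random Fourier series, which either belong to $L_2$ or are not Fourier--Stieltjes
series~\cite[Ch.~5]{Ka}.

Theorem~\ref{thm:fac} rests on a deterministic criterion. A positive continuous
function $v$ on $\bR$ is called \emph{temperate} if
$v(x)\le Cv(t)(1+|x-t|)^C$ for some $C$ and all $x,t$. Zeros are always counted
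with multiplicity.

\begin{theorem}\label{thm:det}
Let $f\in L_1(-1,1)$. Assume that there are temperate functions $v\ge|\hat f|$
and $Q\ge\re$ and constants $\theta>0$, $C_0\ge1$ such that
$vQ^\theta\in L_1(\bR)$ and every disc with real centre $x$ and radius
$r\ge C_0\log Q(x)$ contains at least $r/C_0$ zeros of $\hat f$. Then for every
$\tau>0$ one has $f=g*h$ with compactly supported $g,h\in L_2(\bR)$ and
$\supp g\subset[-\tau,\tau]$.
\end{theorem}

Theorems~\ref{thm:irr} and~\ref{thm:cor} are proved in Section~\ref{sec:2}. The
idea is that, on many dyadic frequency intervals, the transform of a measure is
close to one of very few functions (Lemma~\ref{lem:net}), whereas prescribing both
factors approximately is an exponentially unlikely event (Lemma~\ref{lem:key}).
Theorems~\ref{thm:fac} and~\ref{thm:det} are proved in Section~\ref{sec:3}, where
we use the atomization of Riesz measures that goes back to~\cite{Y1}. Standard
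facts on entire functions are taken from~\cite{Le}. The letters $c$ and $C$ denote
positive constants that may change from line to line.

\section{Proofs of Theorems~\ref{thm:irr} and~\ref{thm:cor}}\label{sec:2}

We write
\[
   P_yu(x):=\frac1\pi\int_\bR\frac{y\,u(t)}{(x-t)^2+y^2}\,dt .
\]
The Cartwright class consists of the entire functions $U$ of exponential type with
$P_1\log^+|U|(0)<\infty$. The first two lemmas do not depend on the value of
$\cB(\omega)$ and will also be used in Section~\ref{sec:3}.

\begin{lemma}\label{lem:poisson}
If $U$ is of Cartwright class and of type at most $\tau$, then for $t>0$ and
$|s|\le t$
\[
   \log|U(x+is)|\le\tau t+P_t\log|U|(x).
\]
\end{lemma}

\begin{proof}
For $|s|=t$ this is the classical Poisson inequality. For $0\le s<t$ put
$s':=(t+s)/2$. Apply the classical inequality to $U(\cdot+is')$ at the point
$x-i(s'-s)$, then to $U$ on the line $\Im z=s'$, and use $P_{s'-s}P_{s'}=P_t$.
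The case $s<0$ is symmetric.
\end{proof}

Put $\langle x\rangle:=\max\{1,|x|\}$ and
\[
   \rho(x):=\langle x\rangle^{-1/2}\omega\bigl(1/\langle x\rangle\bigr),\qquad
   \rho_j:=\rho(2^j),\qquad b_j:=2^j\rho_j .
\]
Then $2^{-3/2}\le\rho_{j+1}/\rho_j\le2^{-1/2}$ and
\begin{equation}\label{eq:rho}
   \Bigl|\log\frac{\rho(x)}{\rho(t)}\Bigr|
   \le\frac32\Bigl|\log\frac{\langle x\rangle}{\langle t\rangle}\Bigr|
   \le\frac32\log(1+|x-t|).
\end{equation}
The conditions $\cB(\omega)<\infty$, $\sum b_j<\infty$ and $\rho\in L_1(\bR)$ are
equivalent.

\begin{lemma}\label{lem:random}
Let $f_0\in\Lambda_\omega$ and $f:=f_0+W$.
\begin{itemize}
\item[(a)] $\bE\int_{-r}^r|\hat f/\rho|^2\,dx\le Cr$ for $r\ge1$.
\item[(b)] For $|z|\le2^{j+2}$, $w\in\bC$ and $s>0$,
\[
   \bP\Bigl\{|\hat f(z)-w|\le
   s\rho_j\,\re^{|\Im z|}(1+|\Im z|)^{-1/2}\Bigr\}\le Cs.
\]
The same holds conditionally on all $\xi_{lk}$ with $l\ne j$.
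\end{itemize}
\end{lemma}

\begin{proof}
We have $\hat\Delta(z)=4z^{-2}\sin^2(z/2)$ and
\[
   \hat W_j(z)=\rho_j\,\hat\Delta(2^{-j}z)\,2^{-j/2}\sum_k\xi_{jk}\re^{izt_{jk}} .
\]
Hence $\bE|\hat W(x)|^2\le C\sum_j\rho_j^2\min\{1,2^j/|x|\}^4\le C\rho(x)^2$.
Plancherel's theorem for $f_0(\cdot+2^{-j})-f_0$ shows that the integral of
$|\hat f_0|^2$ over $2^j\le|x|\le2^{j+1}$ is at most $C2^j\rho_j^2$. This
proves~(a).

Since $\hat\Delta$ has no zeros in the disc $|z|\le4$, for $|z|\le2^{j+2}$ we get
\[
   \bE|\hat W_j(z)|^2\ge c\rho_j^2\,2^{-j}\sum_k\re^{-2t_{jk}\Im z}
   \ge c\rho_j^2\,\re^{2|\Im z|}(1+|\Im z|)^{-1}.
\]
One of $\Re\hat W_j(z)$, $\Im\hat W_j(z)$ carries at least half of this variance.
It is a sum of independent symmetric log-concave variables, and so is itself
symmetric and log-concave. The density of such a variable with variance
$\sigma^2$ does not exceed $1/\sigma$, see~\cite{He}. This proves~(b).
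\end{proof}

In the rest of this section we associate with an index $j$ the notation
\[
   R:=2^j,\quad J:=[R,2R],\quad J^*:=[R/2,3R],\quad
   \|U\|_j^2:=\frac1{b_j}\int_{J^*}|U|^2\,dx .
\]

\begin{lemma}\label{lem:net}
Given $\eps,\eta>0$, there are sets $\cN_j\subset L_2(J^*)$, each of at most
$\re^{\eta R}$ elements, with the following property. For every measure $\mu$ on
$[-1,1]$, the sum of the $b_j$ over those $j$ for which
$\min_{U\in\cN_j}\|\hat\mu-U\|_j>\eps$ is finite.
\end{lemma}

\begin{proof}
Take a Schwartz function $\psi$ with $\hat\psi=1$ on $[1/2,3]$ and
$\supp\hat\psi\subset(1/4,\pi)$, and put $u_j:=\mu*R\psi(R\,\cdot)$. The square
function $S:=(\sum_j|u_j|^2)^{1/2}$ satisfies $|\{S>s\}|\le C\|\mu\|/s$. This is
the weak type Littlewood--Paley inequality~\cite[Theorem~6.1.2]{Gr}, which passes
from $L_1$ to measures by mollification and Fatou's lemma.

Fix $\kappa>0$, to be chosen below, and call $j$ \emph{exceptional} if
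\[
   \int_\bR\log\bigl(1+|u_j|^2/b_j\bigr)\,dt>\kappa .
\]
Let $b$ be the sum of the $b_j$ over a finite nonempty set of exceptional indices.
We average the above inequalities with weights $b_j/b$ and use the concavity of
the logarithm:
\[
   \kappa<\int_\bR\log\Bigl(1+\frac{S^2}{b}\Bigr)dt
   =\int_0^\infty\frac{2s\,|\{S>s\}|}{b+s^2}\,ds\le\frac{C\|\mu\|}{\sqrt b}.
\]
Thus the sum of the $b_j$ over all exceptional $j$ is finite.

Let $j$ be nonexceptional. The function $u_j$ is bounded on $\bR$ and of type at
most $\pi R$, so $\log|u_j|\le\pi+P_{1/R}\log|u_j|$ by Lemma~\ref{lem:poisson}.
Jensen's inequality for the convex increasing function
$s\mapsto\log(1+\re^{2s}/b_j)$ gives
\[
   \log(1+|u_j|^2/b_j)\le\re^{2\pi}P_{1/R}\log(1+|u_j|^2/b_j).
\]
Put $a_k:=u_j(k/R)/\sqrt{b_j}$. Summing over the points $k/R$, we obtain
\begin{equation}\label{eq:ak}
   \sum_{k\in\bZ}\log(1+|a_k|^2)\le C_1\kappa R
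\end{equation}
with an absolute constant $C_1$. On the other hand, expanding $\hat u_j$ into a
Fourier series on $[-\pi R,\pi R]$, we get
\[
   \hat\mu(x)=\frac{\sqrt{b_j}}R\sum_{k\in\bZ}a_k\re^{ikx/R},\qquad x\in J^*.
\]

Round the real and imaginary parts of $a_k$ towards zero to get a Gaussian integer
$m_k$. Then $|m_k|\le|a_k|$ and $|a_k-m_k|^2\le C\log(1+|a_k|^2)$. Since $\psi$
decays rapidly and $b_j\ge cR^{-1/2}$, we have $m_k=0$ for $|k|>2R$ once $j$ is
large. Let $\cN_j$ consist of the functions
$R^{-1}\sqrt{b_j}\sum_{|k|\le2R}m_k\re^{ikx/R}$ whose Gaussian integer
coefficients satisfy~\eqref{eq:ak}. By Parseval's identity, for all large
nonexceptional $j$ the $\|\cdot\|_j$-distance from $\hat\mu$ to $\cN_j$ is at most
$C\sqrt\kappa$. For every $s>1$,
\[
   \#\cN_j\le\re^{sC_1\kappa R}
   \Bigl(\sum_{m\in\bZ+i\bZ}(1+|m|^2)^{-s}\Bigr)^{4R+1}.
\]
The last sum tends to $1$ as $s\to\infty$. It remains to take $s$ large and then
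$\kappa$ small.
\end{proof}

By an \emph{$N$-splitting} of $f$ we mean a triple $(\mu,\nu,a)$ such that
$f=\mu*\nu$, $\|\mu\|\le N$, $\|\nu\|\le N$, and
\[
   1/N\le a\le1-1/N,\qquad \supp\mu\subset[-a,a],\qquad
   \supp\nu\subset[a-1,1-a].
\]
Let $\cK_N$ be the set of $f\in L_1(-1,1)$ that have an $N$-splitting. By weak-$*$
compactness, $\cK_N$ is closed in $L_1(-1,1)$. By Titchmarsh's theorem, the convex
hulls of supports add under convolution. Hence, after a translation of the
factors, every nontrivial factorization is an $N$-splitting for some~$N$. Thus
every function outside $\bigcup_N\cK_N$ is irreducible.

We say that $f\in L_1(-1,1)$ is \emph{$(A,j)$-regular} if $\hat f$ has at most
$3r$ zeros in the disc $|z|\le r$ for every $r\ge R$, and
\begin{equation}\label{eq:reg}
   \int_\bR\log^2\bigl|\hat f(t)/\rho_j\bigr|\,\frac{R\,dt}{R^2+t^2}\le A .
\end{equation}

\begin{lemma}\label{lem:key}
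Let $f=f_0+W$, $N\ge2$ and $A\ge1$. There are $\eps,c_1>0$ such that the following
holds for all large $j$. Let $f_1$ be any fixed $(A,j)$-regular function with an
$N$-splitting $(\mu_1,\nu_1,a)$. Then, outside an event of probability at most
$\re^{-c_1R}$, it is impossible that $f$ is $(A,j)$-regular and has an
$N$-splitting $(\mu_2,\nu_2,a')$ with
\begin{equation}\label{eq:close}
   |a-a'|\le1/R,\qquad \|\hat\mu_1-\hat\mu_2\|_j\le\eps,\qquad
   \|\hat\nu_1-\hat\nu_2\|_j\le\eps .
\end{equation}
\end{lemma}

\begin{proof}
We choose first a large number $y$, then a small $\eps\in(0,1)$, and finally take
$j$ large. In this proof the constants $C$ do not depend on $y$, $\eps$, $j$ or
$f_1$, while the constants $C_y$ may depend on $y$. Put
\[
   F_1:=\hat f_1/\rho_j,\qquad F_2:=\hat f/\rho_j,\qquad D:=F_1-F_2 .
\]

\emph{Step 1: the exceptional event.} For $x\in J$, let $d(x)$ be the least of
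the two numbers $y\re^{-y}|D(x\pm iy)|$ and the numbers $y^3|D(z)|$, where $z$
runs over the zeros of $F_1$ in the disc $|z-x|\le y^2$. Let $n(x)$ be the number
of these zeros; by regularity, $\int_Jn(x)\,dx\le18y^2R$.

We condition on all $\xi_{lk}$ with $l\ne j$. By Lemma~\ref{lem:random}(b),
\[
   \bP\{d(x)<2\}\le Cy^{-1/2}+Cy^{-3}n(x).
\]
Therefore the variable
\[
   \Theta:=\frac1R\int_J\min\bigl\{1,(2-d(x))^+\bigr\}\,dx
\]
has mean at most $Cy^{-1/2}$. If the vector $(\xi_{jk})_k$ is changed by a vector
$e$, then $D$ changes by $\hat h$, where $\supp h\subset[-1,1]$ and
$\|h\|_{L_2}\le|e|$; this is because the tents in $W_j$ do not overlap. By
Plancherel's theorem and the subharmonicity of $|\hat h|^2$,
\[
   \int_\bR\max_{|z-x|\le y^2}|\hat h(z)|^2\,dx\le C_y|e|^2 .
\]
Hence $\Theta$ is a Lipschitz function of $(\xi_{jk})_k$ with constant
$C_yR^{-1/2}$. A uniform variable is a Lipschitz image of a Gaussian one, so in
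both of our cases the Gaussian concentration inequality~\cite{Ld} applies. It
shows that, outside an event of probability $\re^{-c_1R}$ with $c_1=c_1(y)>0$,
\begin{equation}\label{eq:sep}
   |\{x\in J\mid d(x)<1\}|\le R\Theta\le CRy^{-1/2}.
\end{equation}
We now suppose that \eqref{eq:sep} holds and that $f$ is $(A,j)$-regular and has
a splitting satisfying~\eqref{eq:close}. This will lead to a contradiction.

\emph{Step 2: good points.} Put
\begin{gather*}
   G:=\frac{\hat\mu_1}{\sqrt{\rho_j}},\quad H:=\frac{\hat\nu_1}{\sqrt{\rho_j}},
   \quad U:=\frac{\hat\mu_1-\hat\mu_2}{\sqrt{\rho_j}},\quad
   V:=\frac{\hat\nu_1-\hat\nu_2}{\sqrt{\rho_j}},\\
   X:=GV,\qquad Y:=HU .
\end{gather*}
Then $GH=F_1$ and
\begin{equation}\label{eq:XY}
   X+Y=D+UV,\qquad XY=F_1UV .
\end{equation}
Being the roots of a quadratic equation, $X$ and $Y$ satisfy
\begin{equation}\label{eq:roots}
   |X|,\,|Y|\le|D|+|UV|+|F_1UV|^{1/2}.
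\end{equation}
The types of $U$ and $V$ are at most $a+1/R$ and $1-a+1/R$ respectively, and those
of $X$ and $Y$ are at most $1+1/R$. Since $\rho_j\ge cR^{-3/2}$, the functions
$G,H,U,V$ are bounded by $R$ on $\bR$ for large $j$.

On the real line, set $\ell:=\log|F_1|$ and
\begin{align*}
   L&:=1+|\ell|+\bigl|\log|F_2|\bigr|+\log^+|U/\eps|+\log^+|V/\eps|,\\
   \Sigma(x)&:=\sum_{F_1(z)=0,\ |z-x|>y^2}|z-x|^{-2}.
\end{align*}
For $y\le R$ one has $P_y1_{J^*}(t)\le CR^2/(R^2+t^2)$, and the integral of
$P_y1_J$ over $\bR\setminus J^*$ is at most $Cy$. By~\eqref{eq:close}, the
integrals of $|U/\eps|^2$ and $|V/\eps|^2$ over $J^*$ are at most $R$. Together
with~\eqref{eq:reg} this gives, for large $j$,
\[
   \int_JP_yL\,dx=\int_\bR L\,P_y1_J\,dt\le CR+Cy\log(R/\eps)\le CR .
\]
A zero with $|z|\le4R$ contributes at most $2\pi y^{-2}$ to $\int_J\Sigma\,dx$,
and all the other zeros together contribute at most $C$. Thus
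$\int_Jy^2\Sigma\,dx\le CR$. Call $x\in J$ \emph{good} if
\[
   d(x)\ge1\qquad\text{and}\qquad |\ell(x)|+P_yL(x)+y^2\Sigma(x)\le\sqrt y .
\]
By~\eqref{eq:sep} and Chebyshev's inequality, the set $E$ of the remaining points
of $J$ has measure
\begin{equation}\label{eq:bad}
   |E|\le CRy^{-1/2}.
\end{equation}

\emph{Step 3: an estimate at good points.} Put $K:=P_y-I$ and
\[
   \phi:=\log^+|G|-\log^+|H|.
\]
Since $\log|G|+\log|H|=\ell$, we have
\begin{equation}\label{eq:phi}
   \bigl|\phi-\log|G|\bigr|\le|\ell|,\qquad
   \bigl|\phi+\log|H|\bigr|\le|\ell| .
\end{equation}
We claim that at every good point $x$
\begin{equation}\label{eq:claim}
   \bigl(K|\phi|\bigr)(x)\le-y/N+C\sqrt y .
\end{equation}

Lemma~\ref{lem:poisson} with $t=2y^2$ and Harnack's inequality show that in the
disc $|z-x|\le2y^2$ one has $|F_1|,|F_2|\le C_y$ and $|U|,|V|\le C_y\eps$. By
\eqref{eq:XY} and~\eqref{eq:roots}, in this disc $|X|,|Y|\le C_y$ and
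$|XY|\le C_y\eps^2$. If the product of two bounded sequences of holomorphic
functions on a disc tends to zero, then by Montel's theorem one of them tends to
zero locally uniformly along a subsequence. Hence we can fix $\eps=\eps(y)$ so
small that, throughout the disc $|z-x|\le y^2$, both $|UV|$ and one of the
functions $|X|$, $|Y|$ are at most $y^{-3}/4$.

Suppose that this function is $|Y|$. The other case is obtained by interchanging
$(G,U,a)$ and $(H,V,1-a)$, which leaves $|\phi|$ unchanged. Then
$|X-D|\le y^{-3}/2$ in the disc $|z-x|\le y^2$. Since $d(x)\ge1$, it follows that
\begin{equation}\label{eq:Xlow}
   \log|X(x\pm iy)|\ge y-\log(2y).
\end{equation}
It also follows that $G$ has no zeros in this disc. Indeed, at such a zero
$F_1=X=0$, while $|D|\ge y^{-3}$. By Hadamard's theorem,
\begin{equation}\label{eq:had}
   \log\frac{|G(x+iy)G(x-iy)|}{|G(x)|^2}
   =\sum_{G(z)=0}\log\Bigl|1+\frac{y^2}{(x-z)^2}\Bigr|
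   \le y^2\Sigma(x)\le\sqrt y .
\end{equation}

By~\eqref{eq:roots} and the identity $XH=F_1V$, on the real line
\[
   \log|X|+\log^+|H|\le CL .
\]
Apply $P_y$ and use Lemma~\ref{lem:poisson} for $X$ together with~\eqref{eq:Xlow}:
\begin{equation}\label{eq:H}
   P_y\log^+|H|(x)\le C\sqrt y+(1+1/R)y-\log|X(x+iy)|\le C\sqrt y .
\end{equation}
Next, Lemma~\ref{lem:poisson} for $V=X/G$ and~\eqref{eq:Xlow} give, for either
sign,
\begin{align*}
   P_y\log|G|(x)&=P_y\log|X|(x)-P_y\log|V|(x)\\
   &\le C\sqrt y+(1-a+1/R)y-\log|V(x\pm iy)|\\
   &\le C\sqrt y-ay+\log|G(x\pm iy)| .
\end{align*}
Averaging over the two signs and using~\eqref{eq:had}, we get
$K\log|G|(x)\le-ay+C\sqrt y$. By~\eqref{eq:phi}, the same bound holds for
$K\phi(x)$. Finally, $|\phi|=\phi+2\phi^-$ with $0\le\phi^-\le\log^+|H|$, so
\[
   K|\phi|\le K\phi+2P_y\log^+|H| .
\]
In view of~\eqref{eq:H} and $a\ge1/N$, this proves~\eqref{eq:claim}.

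\emph{Step 4: the contradiction.} By Lemma~\ref{lem:poisson} with $s=0$, both
$K\log|G|$ and $K\log|H|$ are at least $-y$, and their sum is $K\ell$.
With~\eqref{eq:phi} this gives $|K\phi|\le y+2|\ell|+2P_y|\ell|$. Since
$(P_y|\ell|)^2\le P_y\ell^2$, it follows from~\eqref{eq:reg} that
\begin{equation}\label{eq:Kphi}
   \|K\phi\|_{L_2(J^*)}\le Cy\sqrt R .
\end{equation}

We need a similar bound for $K|\phi|$. The symbol of $K$ is $\re^{-y|s|}-1$, and
\[
   (1-\re^{-y|s|})^2\asymp\min\{1,y^2s^2\}\asymp
   \frac1y\int_0^y|\re^{its}-1|^2dt .
\]
Therefore $\|Ku\|_{L_2}^2\asymp y^{-1}\int_0^y\|u(\cdot+t)-u\|_{L_2}^2\,dt$ for
$u\in L_2(\bR)$, and consequently $\|K|u|\|_{L_2}\le C\|Ku\|_{L_2}$. Take $\chi$
with $1_J\le\chi\le1_{J^*}$ and $|\chi'|\le2/R$. For bounded $u$, Minkowski's
inequality gives
\begin{align*}
   \|K(\chi u)-\chi Ku\|_{L_2}
   &\le C\|u\|_\infty\sqrt R\int_\bR\frac{y\min\{1,|t|/R\}}{t^2+y^2}\,dt\\
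   &\le C_y\|u\|_\infty R^{-1/2}\log R .
\end{align*}
We use this for $u=\phi$ and $u=|\phi|$, noting that $\|\phi\|_\infty\le\log R$.
By~\eqref{eq:Kphi}, for large $j$,
\[
   \bigl\|K|\phi|\bigr\|_{L_2(J)}
   \le\bigl\|K|\chi\phi|\bigr\|_{L_2}+1\le C\|K(\chi\phi)\|_{L_2}+1
   \le Cy\sqrt R .
\]

Now integrate \eqref{eq:claim} over $J\setminus E$, and use the Cauchy--Schwarz
inequality and~\eqref{eq:bad} on $E$:
\[
   \int_JK|\phi|\,dx\le-yR\bigl(1/N-Cy^{-1/4}\bigr).
\]
We fix $y$ so large that the right-hand side is at most $-R$. However,
\[
   \Bigl|\int_JK|\phi|\,dx\Bigr|=\Bigl|\int_\bR|\phi|\,K1_J\,dx\Bigr|
   \le\|\phi\|_\infty\|K1_J\|_{L_1}\le C_y\log^2R .
\]
For large $j$ the two estimates are incompatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Let $f=f_0+W$ and fix $N\ge2$. We show that $\bP\{f\in\cK_N\}=0$.

Almost surely $f\ne0$. By Jensen's formula, the condition on the number of zeros
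in the definition of regularity then holds for all large~$j$. Both parts of
Lemma~\ref{lem:random} together give
$\bE\int_{-r}^r\log^2|\hat f/\rho|\,dx\le Cr$ for $r\ge1$. In view
of~\eqref{eq:rho}, the mean of the integral in~\eqref{eq:reg} is bounded uniformly
in~$j$. Hence the event $E_j$ that \eqref{eq:reg} fails has probability at most
$C/A$, with $C$ independent of $A$ and $j$.

Fix $A$ and take $\eps$ and $c_1$ from Lemma~\ref{lem:key}. Let $\cN_j$ be the
sets of Lemma~\ref{lem:net} for $\eps/2$ and $\eta=c_1/4$. With each triple
$(k,U,V)$, where $0\le k<R$ is an integer and $U,V\in\cN_j$, we associate a
\emph{cell}. It consists of the $(A,j)$-regular functions that have an
$N$-splitting with
\[
   k/R\le a\le(k+1)/R,\qquad \|\hat\mu-U\|_j\le\eps/2,\qquad
   \|\hat\nu-V\|_j\le\eps/2 .
\]
We fix a function $f_1$ in each nonempty cell and apply Lemma~\ref{lem:key}. This
shows that, for large $j$, the function $f$ lies in no cell of level $j$ outside
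an event of probability $R\re^{2\eta R-c_1R}=R\re^{-c_1R/2}$. By the
Borel--Cantelli lemma, almost surely $f$ lies in cells of only finitely many
levels.

Suppose that this is so and that $f$ has an $N$-splitting $(\mu,\nu,a)$. Then, for
every large $j$, either $E_j$ occurs, or one of $\hat\mu$, $\hat\nu$ is at
distance greater than $\eps/2$ from $\cN_j$. By Lemma~\ref{lem:net}, the sum of
the $b_j$ over those $j$ for which $E_j$ does not occur is finite. Since
$\sum b_j=\infty$, we conclude that
\[
   Z_n:=\sum_{j\le n}b_j1_{E_j}\Big/\sum_{j\le n}b_j\longrightarrow1
\]
almost surely on the event $\{f\in\cK_N\}$. By Fatou's lemma,
\[
   \bP\{f\in\cK_N\}\le\liminf_{n\to\infty}\bE Z_n\le C/A .
\]
It remains to let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor}]
(a) By scaling we may take the interval to be $[-1,1]$. Brownian motion there has
the form $(f_0+W)/\sqrt2$, where $W$ is Gaussian with $\omega(t)=\sqrt t$, and
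$f_0(t)=\xi(1+t)1_{[-1,1]}(t)$ with a Gaussian variable $\xi$ independent of $W$.
Since $f_0\in\Lambda_\omega$, Theorem~\ref{thm:irr} applies conditionally
on~$\xi$.

(b) Take uniformly distributed $\xi_{jk}$, with $\omega(t)=\sqrt t$ in the case
of~$L_p$. For $f_0\in C^\omega$ and $\delta>0$, the preceding proof shows that
$f_0+\delta W=\delta(f_0/\delta+W)$ almost surely belongs to no $\cK_N$. Hence the
complement of the union of the closed sets $\cK_N$ is dense in $C^\omega$, and
therefore also in $L_p(-1,1)$.

(c) Let $u$ be an irreducible function in $C^\omega$, $\omega(t)=\sqrt t$. Let $p$
be a polynomial of degree $k$ whose roots are taken from the infinitely many zeros
of~$\hat u$. If $\hat u(\la)=0$, then $\hat u(z)/(z-\la)$ is, up to a constant,
the transform of $\int_{-1}^t\re^{i\la(s-t)}u(s)\,ds$. This function vanishes
outside $[-1,1]$ and has one more derivative than $u$. By induction,
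$\hat u/p=\hat f$ with a compactly supported $f\in C^{k+1/2}(\bR)$. Suppose that
$f=g*h$ as in~(c), and write $p=p_1p_2$ with $\deg p_1=m$. Then
$\hat u=(p_1\hat g)(p_2\hat h)$ is a product of two transforms of compactly
supported integrable functions, which is impossible.
\end{proof}

\section{Proofs of Theorems~\ref{thm:fac} and~\ref{thm:det}}\label{sec:3}

For a temperate function $v$ one has
$|\log v(x)-\log v(t)|\le C\log(2+|x-t|)$. Consequently, for all $y>0$,
\begin{equation}\label{eq:temp}
   |P_y\log v-\log v|\le C\log(2+y),\qquad
   |\partial_yP_y\log v|\le Cy^{-1}\log(2+y).
\end{equation}
We first construct a function of small type and of size $\sqrt v$. Its zeros will
then be moved, at random, to nearby zeros of $\hat f$.

\begin{lemma}\label{lem:model}
Let $v\in L_1(\bR)$ be temperate and $0<\tau<1$. There is an entire function $G_0$
of type at most $\tau$, bounded on $\bR$, whose zeros $\la_n$, $n\in\bZ$, are
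real, simple and at least $2/\tau$ apart, and such that
\[
   \bigl|P_y\log|G_0|(x)-\tfrac12\log v(x)\bigr|\le Cy+C_\tau,
   \qquad x\in\bR,\quad y\ge1/\tau .
\]
Here $C$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
Being temperate and integrable, $v$ is bounded. Put $\Omega:=\frac12\log v$, and
use~\eqref{eq:temp} to choose $s$ with $|\partial_sP_s\Omega|\le\tau/2$. The
function
\[
   u_0(x+iy):=\tau|y|+P_{s+|y|}\Omega(x)
\]
is subharmonic. Its Riesz measure is
$d\sigma=\pi^{-1}(\tau+\partial_sP_s\Omega)\,dx$ on the real line, with density
between $\tau/(2\pi)$ and $3\tau/(2\pi)$. Divide $\bR$ into intervals $I_n$ with
$\sigma(I_n)=1$, and let $\la_n:=\int_{I_n}t\,d\sigma(t)$. The bounds on the
density show that $|I_n|\le2\pi/\tau$ and that $\la_n$ is at distance at least
$\pi/(3\tau)$ from both ends of $I_n$.

Consider the series
\[
   u_1(z):=\sum_n\Bigl(\log|z-\la_n|-\int_{I_n}\log|z-t|\,d\sigma(t)\Bigr).
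\]
By the choice of $\la_n$, its $n$-th term is
$\mathrm O(\tau^{-2}|z-\la_n|^{-2})$ for $|z-\la_n|\ge4\pi/\tau$. Hence $u_1$ is
bounded above in $\bC$ and bounded for $|\Im z|\ge1/\tau$. The Riesz measure of
$u_0+u_1$ is $\sum_n\delta_{\la_n}$, so $u_0+u_1=\log|G_0|$ for an entire
function~$G_0$. It has type at most $\tau$ and is bounded on $\bR$. For
$y\ge1/\tau$, Lemma~\ref{lem:poisson} gives
\[
   P_{s+y}\Omega(x)-C\le\log|G_0(x+iy)|-\tau y\le P_y\log|G_0|(x)
   \le P_{s+y}\Omega(x)+C ,
\]
and it remains to use~\eqref{eq:temp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We may assume that $f\ne0$ and that $\tau$ is as small as we please. Put
$m(x):=C_1\log Q(x)$. Since $Q$ is temperate, for a large $C_1$ we have
$m(x)\ge C_0\log Q(x\pm2m(x))$. Each of the two discs of radius $m(x)$ centred at
$x\pm2m(x)$ then contains at least $m(x)/C_0$ zeros of~$\hat f$. Moreover,
\begin{equation}\label{eq:m}
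   m(t)\le m(x)+C\log(2+|x-t|).
\end{equation}
Take $G_0$ and $\la_n$ from Lemma~\ref{lem:model} and put $m_n:=m(\la_n)$.

\emph{Step 1: the choice of zeros.} Fix a natural number $M$. For $|n|\le M$ we
choose zeros $z_n^\pm$ of $\hat f$ with
\[
   |z_n^\pm-(\la_n\pm2m_n)|\le m_n,
\]
using no zero more often than its multiplicity. This can be done one index at a
time, in order of increasing $m_n$. Indeed, an earlier index $k$ can have used a
zero from one of the two discs only if $|\la_k-\la_n|\le6m_n$. There are at most
$6\tau m_n$ such indices $k\ne n$, and they use at most $12\tau m_n<m_n/C_0$
zeros.

Since $\Re z_n^-<\la_n<\Re z_n^+$, there are independent random variables
$\zeta_n\in\{z_n^-,z_n^+\}$ with $\bE\Re\zeta_n=\la_n$. Set
\[
   G_M(z):=G_0(z)\prod_{|n|\le M}\frac{z-\zeta_n}{z-\la_n}.
\]
This is an entire function of type at most $\tau$, bounded on $\bR$.

\emph{Step 2: the size of $G_M$.} Fix $\gamma\in(0,1)$. For real $x$ put
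\[
   y=y(x):=\gamma m(x)+1/\tau,\qquad z:=x+iy,\qquad
   \zeta_n^*:=\Re\zeta_n-i|\Im\zeta_n| .
\]
As $P_y\log|\cdot-\zeta_n|(x)=\log|z-\zeta_n^*|$, we have
\[
   P_y\log|G_M|(x)=P_y\log|G_0|(x)+\sum_{|n|\le M}\log|1+w_n|,\qquad
   w_n:=\frac{\la_n-\zeta_n^*}{z-\la_n}.
\]
Below, the constants $C$ and $C_\gamma$ do not depend on $\tau$, $M$ or $x$.

Recall that $|\zeta_n^*-\la_n|\le3m_n$ and that both $|z-\la_n|$ and
$|z-\zeta_n^*|$ are at least $y\ge\max\{1,\gamma m(x)\}$. By~\eqref{eq:m},
$m_n\le C_\gamma|z-\la_n|$. Also
$m_n\le m(x)+C\log(2+|z-\zeta_n^*|+3m_n)$, whence $m_n\le C_\gamma|z-\zeta_n^*|$.
Thus $|1+w_n|=|z-\zeta_n^*|/|z-\la_n|$ lies between $1/C_\gamma$ and $C_\gamma$,
and so
\[
   |1+w_n|^{\pm2}\le1\pm2\Re w_n+C_\gamma|w_n|^2 .
\]
Since $\bE\Re\zeta_n=\la_n$, we have $|\bE\Re w_n|\le m_ny|z-\la_n|^{-2}$.
By independence,
\[
   \bE\prod_{|n|\le M}|1+w_n|^{\pm2}
   \le\exp\Bigl(C_\gamma\sum_n\frac{m_n^2+y^2}{|z-\la_n|^2}\Bigr).
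\]
The $\la_n$ are at least $2/\tau$ apart and $y\ge1/\tau$. In view
of~\eqref{eq:m}, the last sum is therefore at most
\[
   C\tau\bigl(m(x)^2/y+y\bigr)\le C_\gamma\bigl(\tau m(x)+1\bigr).
\]
Combining this with Lemma~\ref{lem:model}, we obtain
\begin{equation}\label{eq:GM}
   \bE\exp\bigl(\pm2P_y\log|G_M|(x)\bigr)\le
   C_{\gamma,\tau}\,v(x)^{\pm1}\exp\bigl((C\gamma+C_\gamma\tau)m(x)\bigr).
\end{equation}

For a function $G$ of Cartwright class, put
\[
   I(G):=\int_\bR\re^{4y}\Bigl[\exp\bigl(2P_y\log|G|\bigr)
   +\exp\bigl(2P_y\log v-2P_y\log|G|\bigr)\Bigr]dx,
\]
where $y=y(x)$ as before. We choose first $\gamma$ and then $\tau$ small. By
\eqref{eq:temp} and~\eqref{eq:GM}, we then have
$\bE I(G_M)\le C_{\gamma,\tau}\int vQ^\theta\,dx<\infty$. Hence for every $M$ we
can fix values of the $\zeta_n$ so that $\sup_MI(G_M)<\infty$.

\emph{Step 3: passage to the limit.} By Lemma~\ref{lem:poisson},
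$\|G_M\|_{L_2}^2\le I(G_M)$. Thus the $G_M$ are uniformly bounded on $\bR$, and a
subsequence converges locally uniformly to $G=\hat g$ with
$g\in L_2(-\tau,\tau)$. For each $n$ there are only finitely many possible values
of $\zeta_n$, so we may assume that each $\zeta_n$ is eventually constant along
the subsequence. By Fatou's lemma, $P_y\log|G|\ge\limsup P_y\log|G_M|$. Applying
Fatou's lemma once more, we get
\begin{equation}\label{eq:Hint}
   \int_\bR\re^{4y}\exp\bigl(2P_y\log v-2P_y\log|G|\bigr)\,dx<\infty .
\end{equation}
In particular, $G\not\equiv0$.

Since $|\zeta_n-\la_n|\le3m_n=\mathrm O(\log|\la_n|)$, Hurwitz's theorem shows
that the zeros of $G$ are the limit values of the $\zeta_n$. Hence $H:=\hat f/G$
is entire. As an entire quotient of two functions of Cartwright class, it is of
Cartwright class, and its type is at most $1+\tau\le2$. By
Lemma~\ref{lem:poisson}, $|H(x)|^2$ does not exceed the integrand
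in~\eqref{eq:Hint}. The Paley--Wiener theorem now gives $H=\hat h$ with a
compactly supported $h\in L_2(\bR)$, and $f=g*h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fac}]
We check that $f=f_0+W$ almost surely satisfies the assumptions of
Theorem~\ref{thm:det}. For $n\in\bZ$ put
\[
   q_n:=\sum_{r=1,2,4,\dots}\frac1{2\pi r^2}\int_0^{2\pi}
   \Bigl(\frac{\rho(n)\re^{r|\sin\vartheta|}}
   {|\hat f(n+r\re^{i\vartheta})|}\Bigr)^{1/4}d\vartheta
\]
and
\[
   p_n:=q_n+\rho(n)^{-1}\max_{|t-n|\le1}|\hat f(t)| .
\]
For $|z-n|=r\ge1$, apply Lemma~\ref{lem:random}(b) with the least admissible~$j$.
By~\eqref{eq:rho}, this gives
\[
   \bP\bigl\{|\hat f(z)|\le s\,r^{-2}\rho(n)\re^{|\Im z|}\bigr\}\le Cs .
\]
Hence the square of the integrand in $q_n$ has mean at most $Cr$, and
$\bE q_n^2\le C$ by Minkowski's inequality.

Next, $\hat f$ coincides with its convolution with a fixed Schwartz function, so
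\[
   \max_{|t-n|\le1}|\hat f(t)|^2\le C\int_\bR|\hat f(x)|^2(1+|x-n|)^{-3}dx .
\]
By~\eqref{eq:rho} and Lemma~\ref{lem:random}(a),
\[
   \bE\sum_n\rho(n)p_n^2\le C\sum_n\rho(n)+C\,\bE\int_\bR\frac{|\hat f|^2}\rho\,dx
   \le C\sum_jb_j<\infty .
\]
We fix a realization with $\sum\rho(n)p_n^2<\infty$ and set
\[
   Q(x):=\re+\sum_np_n(1+|x-n|)^{-3},\qquad v:=C\rho Q .
\]
The series converges because $p_n=\mathrm O(|n|^{3/4})$. Both functions are
temperate, and $|\hat f|\le v$ if $C$ is large. By the Cauchy--Schwarz inequality
and~\eqref{eq:rho},
\[
   \int_\bR vQ\,dx\le C\int_\bR\rho\,dx+C\sum_n\rho(n)p_n^2<\infty .
\]

It remains to count the zeros. Let $A(n,r)$ be the mean of $\log|\hat f/\rho(n)|$
over the circle $|z-n|=r$, where $r\ge2$ is a power of $2$. The definition of
$q_n$ and the concavity of the logarithm give
\[
   A(n,r)\ge2r/\pi-4\log\bigl(r^2Q(n)\bigr).
\]
Lemma~\ref{lem:poisson} and~\eqref{eq:temp} give
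\[
   A(n,r/2)\le r/\pi+C\log\bigl(rQ(n)\bigr).
\]
By Jensen's formula, the number of zeros of $\hat f$ in the disc $|z-n|\le r$ is
at least $(A(n,r)-A(n,r/2))/\log2$. This is at least $r/4$ as soon as
$r\ge C\log Q(n)$. A disc with real centre $x$ and large radius contains one of
these discs with $|n-x|\le1$ and with at least a quarter of its radius. Thus all
the assumptions of Theorem~\ref{thm:det} hold, with $\theta=1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:fac} concerns almost every perturbation of a given function.
Randomness is used there only to produce the majorant $v$ and to exclude long
stretches of the real line with few zeros nearby. We do not know whether
\emph{every} function in $C^\alpha$, $\alpha>1/2$, with compact support is a
convolution of two compactly supported integrable functions. For $\alpha\le1/2$
this is false by Theorem~\ref{thm:cor}.
\end{remark}

\end{document}
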